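\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[A quadratic non-intersection body]
{A quadratic example of a non-intersection body whose central sections are intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\ge5$ the body in $\mathbb{R}^n$ with radial function $n-\frac52+\xi_n^2$ is
convex and is not an intersection body, while each of its central hyperplane sections is one. This
gives a short proof of a theorem of Yaskina, directly from the definition of an intersection body.
\end{abstract}

\subjclass[2020]{52A20, 52A21, 44A12.}

\maketitle

\section{Introduction}

Intersection bodies go back to Lutwak \cite{Lu}. If $K$ and $L$ are origin-symmetric star bodies in
$\mathbb{R}^n$, then $K$ is called the {\it intersection body of} $L$ when its radial function
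satisfies
$$\rho_K(\xi)=\mathrm{vol}_{n-1}(L\cap\xi^\bot),\qquad \xi\in S^{n-1}.$$
More generally, a star body is an {\it intersection body} if its radial function is a uniform limit
of radial functions of this form.

The class is best known for its part in the Busemann--Petty problem \cite{BP}: must an
origin-symmetric convex body with smaller central hyperplane sections than another one also have
smaller volume? The answer is positive exactly in those dimensions in which all origin-symmetric
convex bodies are intersection bodies, and these are the dimensions $n\le4$; see \cite{Lu},
\cite{GKS}, \cite{Zh}.

Central sections of an intersection body are again intersection bodies \cite{FGW}. M.~Yaskina
\cite{Ya} proved that the converse fails for convex bodies in every dimension $n\ge5$. Analogous
results had been obtained by W.~Weil \cite{W} for zonoids and by A.~Neyman \cite{N} for subspaces of
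$L_p$. Yaskina perturbs the ball by the Fourier transform of a narrow bump, and obtains convexity by
estimating two derivatives of that transform. A much shorter proof, which also covers
$k$-intersection bodies, was given by V.~Yaskin \cite[Section 2]{Y}. He subtracts from the radial
function of the ball a small multiple of that of a thin ellipsoid. Both proofs get convexity by
letting a parameter tend to zero, and both rest on A.~Koldobsky's theorem \cite{K2} that
characterizes intersection bodies in terms of positive definite distributions.

Here we prove Yaskina's theorem with one explicit body, whose radial function is a quadratic
polynomial. The inverse spherical Radon transform of such a function is again quadratic and can be
written down at once, in $\mathbb{R}^n$ and in every subspace. Convexity comes down to the inequality
$n-\frac52>2$. Thus the proof needs no small parameter, no Fourier transform, and no
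characterization or uniqueness theorem.

The division of the proof into three steps is that of \cite{Ya}, and the use of a family of bodies
that is closed under taking sections is as in \cite{Y}. Perturbations of the ball by spherical
harmonics are classical in the theory of zonoids, see \cite[Section 3.5]{S}. Low-degree polynomial
perturbations of the Euclidean norm were used by Koldobsky \cite{K1} and J.~Schlieper \cite{Sch} to
separate the subspaces of $L_p$, and the $k$-intersection bodies, for different values of $p$ and
$k$. M.~A.~Alfonseca \cite[Section 3]{A} studied when the profile of an intersection body of
revolution still gives an intersection body two dimensions higher. Our contribution is the
observation that a quadratic radial function is enough for Yaskina's theorem.

\section{Main Results}

We work with the spherical Radon transform. Throughout, integrals over a sphere are taken with
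respect to its rotation-invariant {\it probability} measure. For $m\ge2$ and a continuous function
$h$ on $S^{m-1}$, put
$$Rh(\xi)=\int_{S^{m-1}\cap\xi^\bot}h(\theta)\,d\theta,\qquad \xi\in S^{m-1}.$$
For continuous $g$ and $h$ we have
\begin{equation}\label{adjoint}
\int_{S^{m-1}}g\,Rh=\int_{S^{m-1}}h\,Rg,
\end{equation}
since each side is the mean of $g(\xi)h(\theta)$ over all orthonormal pairs $\xi,\theta$.

A {\it star body} in $\mathbb{R}^m$ is a set $L=\{r\xi:\xi\in S^{m-1},\ 0\le r\le\rho_L(\xi)\}$,
where the {\it radial function} $\rho_L$ is positive and continuous. In polar coordinates,
$$\mathrm{vol}_{m-1}(L\cap\xi^\bot)=\kappa_{m-1}R(\rho_L^{m-1})(\xi),$$
where $\kappa_{m-1}$ is the volume of the unit ball of $\mathbb{R}^{m-1}$. So the intersection bodies
of star bodies are exactly the bodies with radial function $Rh$, where $h$ is even, continuous and
positive.

We prove the theorem of \cite{Ya} in the following explicit form.

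\begin{Thm}\label{Thm:main}
Let $n\ge5$ and $c=n-\frac52$. The origin-symmetric body $K$ in $\mathbb{R}^n$ with
$$\rho_K(\xi)=c+\xi_n^2,\qquad \xi\in S^{n-1},$$
is convex and is not an intersection body. For every $(n-1)$-dimensional subspace $V$, the section
$K\cap V$ is the intersection body of a star body in $V$.
\end{Thm}

The only transforms we need are given by the following standard computation. We write
$(\cdot,\cdot)$ for the scalar product and $|\cdot|$ for the Euclidean norm.

\begin{Lem}\label{Lem:Radon}
Let $m\ge2$. There are positive numbers $a_0,a_1,\dots$ such that for all $v\in\mathbb{R}^m$ and
$\xi\in S^{m-1}$,
\begin{equation}\label{powers}
R\big[(\cdot,v)^{2j}\big](\xi)=a_j\big(|v|^2-(\xi,v)^2\big)^j.
\end{equation}
Moreover, $a_1=1/(m-1)$, and consequently
\begin{equation}\label{quadratic}
c+(\xi,v)^2=R\big[c+|v|^2-(m-1)(\cdot,v)^2\big](\xi).
\end{equation}
\end{Lem}

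\noindent{\bf Proof.} Let $w$ be the orthogonal projection of $v$ onto $\xi^\bot$. Then
$|w|^2=|v|^2-(\xi,v)^2$, and $(\theta,v)=(\theta,w)$ for $\theta\in\xi^\bot$. By rotation invariance
the left side of (\ref{powers}) equals $a_j|w|^{2j}$, where
$a_j=\int_{S^{m-2}}\theta_1^{2j}\,d\theta>0$. Integrating $\theta_1^2+\dots+\theta_{m-1}^2=1$ over
$S^{m-2}$ gives $a_1=1/(m-1)$. \qed

\begin{Lem}\label{K-int}
$K$ is not an intersection body.
\end{Lem}

\noindent{\bf Proof.} Let $k$ be a positive integer. The function $\theta_n^{2k}$ is a polynomial in
$1-\theta_n^2$. By (\ref{powers}) with $m=n$ and $v=e_n$, it therefore equals $Rg_k$ for some
polynomial $g_k$. Every intersection body $M$ in $\mathbb{R}^n$ satisfies
\begin{equation}\label{test}
\int_{S^{n-1}}\rho_M\,g_k\ge0.
\end{equation}
Indeed, if $\rho_M=Rh$ with $h>0$, then by (\ref{adjoint}) the integral equals
$\int h(\theta)\theta_n^{2k}\,d\theta>0$, and (\ref{test}) is preserved under uniform limits.

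On the other hand, (\ref{quadratic}) gives $\rho_K=Rf$, where
$$f(\theta)=c+1-(n-1)\theta_n^2=-\tfrac12+(n-1)(1-\theta_n^2).$$
Choose $0<s<t<1$ so that $f(\theta)\le-\frac14$ whenever $|\theta_n|\ge s$, and let $\sigma>0$ be the
measure of the set $\{\theta\in S^{n-1}:|\theta_n|\ge t\}$. By (\ref{adjoint}) and the bound $f\le n$,
$$\int_{S^{n-1}}\rho_K\,g_k=\int_{S^{n-1}}f(\theta)\,\theta_n^{2k}\,d\theta
\le n s^{2k}-\frac{\sigma}{4}\,t^{2k}.$$
This is negative for large $k$, so $K$ violates (\ref{test}). \qed

\medskip

The sections of $K$ have the same form as $K$. Namely, if $V$ is a subspace of $\mathbb{R}^n$ and $v$
is the orthogonal projection of $e_n$ onto $V$, then $|v|\le1$ and
\begin{equation}\label{section}
\rho_{K\cap V}(\xi)=c+(\xi,v)^2,\qquad \xi\in S^{n-1}\cap V.
\end{equation}

\begin{Lem}\label{K-convex}
$K$ is convex.
\end{Lem}

\noindent{\bf Proof.} Any two points of $K$ lie in a two-dimensional subspace, so it suffices to
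treat the sections by such subspaces. A planar star body with $C^2$ radial function $\rho(\phi)$ is
convex if $2(\rho')^2+\rho(\rho-\rho'')>0$ for all $\phi$; this expression is the numerator of the
curvature in polar coordinates, see \cite[p.~25]{Ga}. By (\ref{section}), with a suitable origin for
the polar angle, $\rho(\phi)=c+|v|^2\cos^2\phi$. Since $n\ge5$,
$$\rho''(\phi)=-2|v|^2\cos2\phi\le2<c\le\rho(\phi),$$
and the condition holds. \qed

\begin{Lem}\label{V-int}
If $V$ is a subspace of dimension $n-1$, then $K\cap V$ is the intersection body of a star body in
$V$.
\end{Lem}

\noindent{\bf Proof.} Apply (\ref{quadratic}) in the space $V$, with $m=n-1$. By (\ref{section}),
$\rho_{K\cap V}$ is the Radon transform in $V$ of the even continuous function
$$h(\theta)=c+|v|^2-(n-2)(\theta,v)^2.$$
This function is positive, because $h\ge c-(n-3)|v|^2\ge c-(n-3)=\frac12$. \qed

\medskip

Lemmas \ref{K-int}, \ref{K-convex} and \ref{V-int} together prove Theorem \ref{Thm:main}.

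\medskip

\noindent{\bf Remark 1.} Let $4\le m<n$, and take $c=m-\frac32$ in the definition of $K$. The proofs
of Lemmas \ref{K-convex} and \ref{V-int} show that this body is convex and that all its
$m$-dimensional central sections are intersection bodies. Its sections by $(m+1)$-dimensional
subspaces containing $e_n$ are copies of the body of Theorem \ref{Thm:main} in $\mathbb{R}^{m+1}$, so
they are not. This recovers the case $k=1$ of the main theorem of \cite[Section 2]{Y}.

\medskip

\noindent{\bf Remark 2.} The proof of Theorem \ref{Thm:main} works for any $c$ with $n-3<c<n-2$. The
upper bound makes $f(\pm e_n)$ negative, and the lower bound makes $h$ positive. Lemma
\ref{K-convex} uses only $c>2$, which is compatible with $c<n-2$ precisely when $n\ge5$, in agreement
with the solution of the Busemann--Petty problem.

\end{document}
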